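\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}{Definition}
\newtheorem{notation}{Notation}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\lBr}{{}_{\ell}\!\Br}
\newcommand{\GB}{\operatorname{GBrd}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\YY}{\mathscr{Y}}

\begin{document}
\title[The generalized period-index bound]{A short proof of the generalized period-index bound for semiglobal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a one-variable function field over a complete discretely valued field with residue field $k$, and let $\ell\neq\operatorname{char}k$ be a prime. We give a short proof of Gosavi's bound for splitting finite sets of $\ell$-torsion Brauer classes: if degree $d$ always suffices over one-variable function fields over $k$, and degree $e$ over finite extensions of $k$, then degree $\ell^2de$ suffices over $F$. For $\ell=2$ this improves the known constant from $8$ to $4$. Here the degrees $d$ and $e$ are exact, with products of fields allowed. The original proof also uses exact degrees, and we do not settle whether upper bounds would be enough.
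\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be a field and $\ell$ a prime invertible in $E$. The period-index problem asks how large an extension is needed to split one class in $\lBr(E)$. Its generalized form asks for an extension that splits finitely many classes together, of degree bounded independently of their number.

A commutative $E$-algebra $L$ \emph{splits} a set $B\subset\Br(E)$ if $B$ maps to zero in $\Br(L)$. When $L$ is finite-dimensional, this means that every residue field of $L$ splits $B$.

\begin{defn}
For a finite set $B\subset\lBr(E)$, let $S(B)$ be the set of dimensions of nonzero finite-dimensional commutative $E$-algebras that split $B$. Equivalently, $S(B)$ consists of the nonempty sums of degrees of finite splitting fields of $B$. The \emph{index} of $B$ is $\ind(B)=\min S(B)$, the least degree of a splitting field.

Now let $B$ run through the finite subsets of $\lBr(E')$, for all finite extensions $E'/E$. The \emph{generalized Brauer dimension} $\GB_\ell(E)$ is the supremum of the numbers $\ind(B)$. A \emph{splitting degree} of $E$ is an integer that lies in every $S(B)$.
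\end{defn}

For example, $n$ is a splitting degree if each $B$ has a splitting field of degree dividing $n$. Every splitting degree is at least $\GB_\ell(E)$.

\begin{notation}\label{notn}
$R$ is a complete discrete valuation ring with fraction field $K$ and residue field $k$, and $\ell\neq\operatorname{char}k$ is a prime. $F$ is a \emph{semiglobal field}, that is, a finitely generated extension of $K$ of transcendence degree one.
\end{notation}

Parimala and Suresh \cite[Theorem 3.6]{PS} proved that $\GB_\ell(F)$ is at most $\ell^3\,\GB_\ell(k(t))!\,\GB_\ell(k)!$. The main theorem of Gosavi \cite[Theorem 4.4]{G} is the inequality
\begin{equation}\label{gos}
\GB_\ell(F)\le c_\ell\,\GB_\ell(k(t))\,\GB_\ell(k),
\end{equation}
where $c_\ell=\ell^2$ for odd $\ell$ and $c_2=8$. Harbater, Hartmann and Krashen \cite[Theorem 2.9]{HHK23} proved a version for higher cohomology, with the same constants and with the index defined as a g.c.d. Wang \cite{W} treated henselian base fields. We prove the following.

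\begin{thm}[= Theorem \ref{MAIN}]\label{intro}
Let $d$ be a splitting degree of $k(t)$ and $e$ a splitting degree of $k$. Then $\ell^2de$ is a splitting degree of $F$. In particular, for every $\ell$, including $\ell=2$,
\[\GB_\ell(F)\le \ell^2de.\]
\end{thm}

\begin{remark}[Relation to \eqref{gos}]\label{scope}
Taking $d=\GB_\ell(k(t))$ and $e=\GB_\ell(k)$ gives \eqref{gos}, with $c_2=4$, \emph{provided that these two numbers are splitting degrees}. The proof in \cite{G} relies on this too. Its Step 1 finds splitting fields of degree at most $\GB_\ell(k(t))$ on the components of a special fibre, and then assumes without argument that they all have exactly this degree. Its Step 2 does the same at closed points. (The factorials in \cite{PS} serve to produce a common degree.) So Theorem \ref{intro} contains what that proof establishes.

The proviso holds if all indices over finite extensions of $k$ and $k(t)$ are powers of $\ell$. This is so if $\min S(B)=\gcd S(B)$ always, a question left open in \cite{G}. We do not know whether the proviso always holds, and \emph{we do not prove \eqref{gos} without it}. Proposition \ref{LOWER} shows that any proof of \eqref{gos} must produce a splitting degree of $k(t)$ of controlled size.
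\end{remark}

The next two corollaries need no proviso. Put $\Lambda(m)=\operatorname{lcm}(1,\dots,m)$, and define $\GB^{\gcd}_\ell$ like $\GB_\ell$, with $\gcd S(B)$ in place of $\min S(B)$.

\begin{cor}\label{uncond}
For every prime $\ell\ne\operatorname{char}k$, whenever the invariants on the right are finite,
\begin{align*}
\GB_\ell(F)&\le\ell^2\,\Lambda(\GB_\ell(k(t)))\,\Lambda(\GB_\ell(k)),\\
\GB^{\gcd}_\ell(F)&\le\ell^2\,\GB^{\gcd}_\ell(k(t))\,\GB^{\gcd}_\ell(k).
\end{align*}
\end{cor}

The first inequality improves the bound of \cite{PS}. The second is the bound of \cite{HHK23} for finite sets of Brauer classes, with $4$ in place of $8$.

As usual, $0$-local fields are finite fields, and an $n$-local field is a complete discretely valued field whose residue field is $(n-1)$-local.

\begin{cor}\label{nlocal}
If $K$ is $n$-local with $n\ge1$, and $\ell$ is invertible in the underlying finite field, then $\GB_\ell(F)\le\ell^{(n^2+3n)/2}$.
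\end{cor}

This recovers \cite[Corollary 1.3]{G}, and for $\ell=2$ it lowers the exponent $(n^2+5n-2)/2$ given there.

The plan of the proof is that of \cite{PS}, which \cite{G} and \cite{HHK23} also follow: split the ramification, then treat the generic points of the special fibre, then finitely many closed points. Choosing functions by semi-localization goes back to Saltman and Gabber \cite{S97,S98}. The local computation in Proposition \ref{RAM} and the lifting of polynomials by the Chinese remainder theorem are taken from \cite[Lemmas 3.2 and 3.4]{PS}.

Two changes shorten the argument. First, a horizontal curve on a model meets the special fibre in just one point. This lets two functions split the ramification for every $\ell$, which removes the third function of \cite{PS} and the separate constructions for odd and even $\ell$ in \cite{G}. Second, we make all choices on one model of $F$ and work with its henselian local rings. One lemma then handles generic and closed points alike. We need neither Krasner's lemma, nor patching of algebras, nor regular models of intermediate fields. From patching theory we use only the local-global principle for the Brauer group, as the earlier proofs do.

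\section{Local-Global Preliminaries}

A \emph{model} of $F$ is a normal integral scheme $\XX$, flat and projective over $R$, with function field $F$. Its special fibre $X$ contains all closed points of $\XX$. The residue field $k(x)$ of $x\in X$ is finite over $k$ if $x$ is closed, and finite over $k(t)$ if $x$ is one of the finitely many generic points of $X$. We write $\OO_x$ for the local ring of $\XX$ at $x$, $\OO_x^h$ for its henselization, and $F_x=\OO_x^h\otimes_{\OO_x}F$ for the fraction field of $\OO_x^h$.

We use three standard facts.

\begin{enumerate}
\item[(A)] A finite set $\Sigma\subset\XX$ lies in an affine open set \cite[Proposition 3.3.36]{Li}, so it has a semi-local ring $\OO_\Sigma$. Every Cartier divisor becomes principal on $\Spec\OO_\Sigma$. If no point of $\Sigma$ specializes to another, then $\OO_\Sigma\to\prod_{x\in\Sigma}k(x)$ is surjective.

\item[(B)] A finite algebra $C$ over a henselian local ring is a product of henselian local rings. Hence a class in $\Br(C)$ is zero if it vanishes at every maximal ideal of $C$ \cite[I.4 and IV.1.6]{Mi}.

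\item[(C)] Let $A$ be a regular local ring of dimension at most two in which $\ell$ is invertible. An $\ell$-torsion Brauer class over its fraction field comes from $\lBr(A)$ if its residues at all height one primes vanish \cite[Proposition 7.4]{AG}. Under an extension of discrete valuation rings, the residue of a class is restricted to the new residue field and multiplied by the ramification index \cite[Proposition 3.3.1]{CT}.
\end{enumerate}

The local-global principle is the case $G=\mathrm{PGL}_n$ of \cite[Theorem 5.10 and Corollary 6.5]{HHK15}.

\begin{thm}[Harbater, Hartmann, Krashen]\label{HHK}
Let $\YY$ be a model of a semiglobal field. A Brauer class over this field is zero if it vanishes over the fraction field of $\widehat\OO_{\YY,y}$ for every point $y$, closed or not, of the special fibre.
\end{thm}

Fix a finite set $B\subset\lBr(F)$ and a regular model $\XX$. For a finite-dimensional commutative $F$-algebra $L$, put
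\[Z(L)=\{x\in X : L\otimes_FF_x\text{ does not split }B\}.\]
Part (b) below is a henselian analogue of \cite[Proposition 5.8]{HHK15}, and needs no approximation theorem.

\begin{lemma}\label{Z}
{\rm(a)} If $Z(L)$ is empty, then $L$ splits $B$.

{\rm(b)} If $Z(L)$ contains no generic point of $X$, then it is finite.
\end{lemma}

\begin{proof}
(a) Let $L'$ be a residue field of $L$. The normalization $\YY$ of $\XX$ in $L'$ is a model of $L'$, since $R$ is excellent. Let $y\in\YY$ lie over $x\in X$. The local homomorphism $\OO_x\to\widehat\OO_{\YY,y}$ extends to $\OO_x^h$. So $L\otimes_FF_x$ maps to the fraction field of $\widehat\OO_{\YY,y}$, which therefore splits $B$. By Theorem \ref{HHK}, $L'$ splits $B$.

(b) Let $Y$ be a component of $X$, with generic point $\eta$. The field $F_\eta$ is the filtered union of the function fields $F(U)$, where $U\to\XX$ is connected and \'etale and has a chosen $k(\eta)$-point over $\eta$. Since $B$ is finite, some $L\otimes_FF(U)$ splits $B$. The chosen point spreads out to a section of $U\to\XX$ over a dense open set $V\subset Y$. For $x\in V$, Hensel's lemma lifts the value of this section at $x$ to an $\XX$-morphism $\Spec\OO_x^h\to U$. This embeds $F(U)$ in $F_x$ over $F$, so $x\notin Z(L)$. Finally, $Y\setminus V$ is finite.
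\end{proof}

\section{Splitting Ramification}

\begin{prop}\label{RAM}
Let $B\subset\lBr(F)$ be finite. There are a regular model $\XX$ and elements $f,g\in F^\times$ such that the algebra
\[L_0=F[Y_1,Y_2]/(Y_1^\ell-f,\ Y_2^\ell-g)\]
has the following property. For each $x\in X$ there exist a finite local $\OO_x$-algebra $A_x$ with residue field $k(x)$, an $\OO_x$-algebra homomorphism $A_x\to L_0$, and a finite set $\widetilde B_x\subset\lBr(A_x)$ with the same image in $\Br(L_0)$ as $B$.
\end{prop}

\begin{proof}
By resolution of singularities \cite[Theorems 8.3.44 and 9.2.26]{Li}, there is a regular model with a reduced strict normal crossings divisor $D$ that contains the special fibre and every prime divisor at which a class in $B$ ramifies. Blow up all points where two components of $D$ meet. Call the result $\XX$, and replace $D$ by its reduced preimage. Then $D=D_1+D_2$, where the strict transform $D_1$ and the exceptional divisor $D_2$ are each a disjoint union of regular curves.

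Apply (A) to the generic points of $D$ and the points of $D_1\cap D_2$. This gives $f\in F^\times$ with $\Div(f)=D+H$, where $H$ shares no component with $D$ and avoids $D_1\cap D_2$. A component of $H$ does not lie in $X$, so it is finite over $R$. As it is integral and $R$ is complete, it has exactly one closed point. That point lies on exactly one of $D_1$ and $D_2$. We may therefore write $H=H_1+H_2$, with $H_1$ disjoint from $D_2$ and $H_2$ disjoint from $D_1$, and regroup:
\[\Div(f)=(D_1+H_2)+(D_2+H_1).\]
Let $\Sigma$ be the finite set $(D_1\cap D_2)\cup(X\cap\operatorname{Supp}H)$. By (A) there is $g\in F^\times$ whose divisor agrees with $D_1+H_2$ near $\Sigma$. Then $g$ is a local equation for $D_1$ at the points of $\Sigma\cap D_1$, and $f/g$ is one for $D_2$ at the points of $\Sigma\cap D_2$. A point of $X\setminus\Sigma$ lies on just one component of $D$, and there $f$ is a local equation for it.

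Thus, for every $x\in X$, the components of $D$ through $x$ have local equations $u_1,\dots,u_r$ (with $r\le2$) that are $\ell$-th powers in $L_0$. So the ring
\[A_x=\OO_x[z_1,\dots,z_r]/(z_1^\ell-u_1,\dots,z_r^\ell-u_r)\]
maps to $L_0$. It is finite and free over $\OO_x$. The $u_j$ are part of a regular system of parameters of $\OO_x$, so $A_x$ is a regular local ring with residue field $k(x)$. Its fraction field $A_x\otimes_{\OO_x}F$ also maps to $L_0$.

A height one prime of $A_x$ lies over a height one prime $\mathfrak p$ of $\OO_x$. Either $B$ is unramified at $\mathfrak p$, or $\mathfrak p=(u_j)$ for some $j$ and the ramification index is divisible by $\ell$. In both cases the residues of $B$ vanish at that prime of $A_x$. By (C), the classes in $B$ come from $\lBr(A_x)$.
\end{proof}

\section{Main Result}

We keep the notation of Proposition \ref{RAM}. For $x\in X$, let $B_x\subset\lBr(k(x))$ be the image of $\widetilde B_x$.

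\begin{lemma}\label{LIFT}
Let $\Sigma\subset X$ be a finite set in which no point specializes to another, and let $n$ be a positive integer that lies in $S(B_x)$ for all $x\in\Sigma$. Then there is a monic polynomial $p\in F[T]$ of degree $n$ such that $Z(L_0[T]/(p))$ is disjoint from $\Sigma$.
\end{lemma}

\begin{proof}
For $x\in\Sigma$, write $n=\sum_j[E_j:k(x)]$, where each field $E_j$ splits $B_x$. Let $E_j'$ be the separable closure of $k(x)$ in $E_j$. It also splits $B_x$, because $[E_j:E_j']$ is prime to $\ell$. Let $h_j$ be the minimal polynomial of a primitive element of $E_j'$, and put $p_x=\prod_jh_j^{[E_j:E_j']}$. Then $p_x$ is monic of degree $n$, and $k(x)[T]/(p_x)$ splits $B_x$.

By (A) there is a monic $p\in\OO_\Sigma[T]$ of degree $n$ that reduces to $p_x$ at each $x\in\Sigma$. The ring
\[C=(A_x\otimes_{\OO_x}\OO_x^h)[T]/(p)\]
is finite over $\OO_x^h$, and its residue fields at maximal ideals are those of $k(x)[T]/(p_x)$. By (B), $\widetilde B_x$ vanishes in $\Br(C)$. Since $C$ maps to $L_0[T]/(p)\otimes_FF_x$ as an $A_x$-algebra, this last algebra splits $B$.
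\end{proof}

\begin{thm}\label{MAIN}
In the situation of Notation \ref{notn}, let $d$ and $e$ be splitting degrees of $k(t)$ and $k$ respectively. Then $\ell^2de$ is a splitting degree of $F$.
\end{thm}

\begin{proof}
A finite extension of $F$ is again semiglobal over $K$. So it suffices to show that $\ell^2de\in S(B)$ for each finite $B\subset\lBr(F)$. Choose $\XX$ and $L_0$ by Proposition \ref{RAM}.

\textbf{Step 1.} We have $d\in S(B_\eta)$ for each generic point $\eta$ of $X$. Lemma \ref{LIFT} gives a monic $p$ of degree $d$ such that, for $M=L_0[T]/(p)$, the set $Z(M)$ contains no generic point. By Lemma \ref{Z}(b), $Z(M)$ is a finite set of closed points.

\textbf{Step 2.} We have $e\in S(B_x)$ for each $x\in Z(M)$. Lemma \ref{LIFT} gives a monic $q$ of degree $e$ such that, for $N=L_0[T]/(q)$, the set $Z(N)$ is disjoint from $Z(M)$.

The algebra $L=M\otimes_{L_0}N$ has dimension $\ell^2de$ over $F$, and $Z(L)\subset Z(M)\cap Z(N)=\varnothing$. By Lemma \ref{Z}(a), $L$ splits $B$.
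\end{proof}

\begin{proof}[Proof of Corollary \ref{uncond}]
The first inequality holds because $\Lambda(\GB_\ell(E))$ is a splitting degree of $E$.

For the second, recall that $\gcd S(B)$ is always a power of $\ell$ \cite[Lemma 2.3]{HHK23}. Write $\GB_\ell^{\gcd}(k(t))=\ell^a$ and $\GB_\ell^{\gcd}(k)=\ell^b$. Step 1 only needs $d$ to lie in the finitely many sets $S(B_\eta)$. Each of them contains an integer of $\ell$-adic valuation at most $a$, and we take $d$ to be the least common multiple of these integers. In Step 2 we choose $e$ in the same way, with valuation at most $b$. Then $\gcd S(B)$ divides $\ell^2de$, and hence divides $\ell^{2+a+b}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nlocal}]
An $m$-local field has splitting degree $\ell^m$. This is clear for $m=0$. For $m\geq1$, adjoin an $\ell$-th root of a uniformizer to make the classes unramified, and lift a polynomial of degree $\ell^{m-1}$ from the residue field as in Lemma \ref{LIFT}.

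For $n=1$, the field $F$ has splitting degree $\ell^2$, by Saltman's argument \cite{S97,S98}. Indeed, let $\YY$ be a regular model of a residue field of $L_0$ that dominates $\XX$. Its local rings are normal, so each contains the image of some $A_x$. Thus $B$ becomes unramified on $\YY$, and $\Br(\YY)=0$ because $k$ is finite \cite[\S\S2--3]{Gr}.

For $n\ge2$, Theorem \ref{MAIN} multiplies the splitting degree obtained for $n-1$ by $\ell^2\cdot\ell^{n-1}$. The exponent is therefore $2+3+\dots+(n+1)=(n^2+3n)/2$.
\end{proof}

\section{A lower bound}

This section is not used above. It shows that splitting degrees belong to the problem and not only to the method.

\begin{prop}\label{LOWER}
Suppose that $k$ contains a primitive $\ell$-th root of unity and that $N=\GB_\ell(K(t))$ is finite. Then $k(t)$ has a splitting degree that is at most $N$.
\end{prop}

\begin{proof}
Suppose not. Then for each $i=1,\dots,N$ there are a finite extension $E_i/k(t)$ and a finite set $B_i\subset\lBr(E_i)$ with $i\notin S(B_i)$. A purely inseparable extension induces an isomorphism on $\lBr$, so we may assume that $E_i=k(t)[T]/(h_i)$ is separable.

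Let $\pi$ be a uniformizer of $R$. For $0\le i\le N$, let $v_i$ be the Gauss valuation of $K(t)$ with respect to $t/\pi^i$, and identify its residue field with $k(t)$. Fix $m>\max\deg h_i$. By weak approximation there is a monic $h\in K(t)[T]$ of degree $m$ that reduces to $T^m-t$ at $v_0$, and to $h_i$ times a polynomial prime to $h_i$ at each other $v_i$. Then $F'=K(t)[T]/(h)$ is a field. By Hensel's lemma it has a discrete valuation $w_i$ with residue field $E_i$, for each $i\geq1$.

By the Merkurjev--Suslin theorem \cite{MS}, the classes in $B_i$ are sums of symbols. Lifting their entries to units gives a finite set of $\ell$-torsion classes over the valuation ring of $w_i$ that specializes to $B_i$. Let $B\subset\lBr(F')$ be the union of these $N$ sets. Let $L/F'$ be a splitting field of $B$ of least degree $i$. Then $i\le N$, and $L/F'$ is separable by minimality.

The Brauer group of a discrete valuation ring injects into that of its fraction field. So for each valuation $w$ of $L$ above $w_i$, the residue field $k(w)$ splits $B_i$. Hence
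\[i=\sum_{w\mid w_i}e(w/w_i)\,[k(w):E_i]\in S(B_i),\]
a contradiction.
\end{proof}

Write $\sigma(E)$ for the least splitting degree of $E$, or $\infty$ if there is none. When $k$ contains a primitive $\ell$-th root of unity, Theorem \ref{MAIN} and Proposition \ref{LOWER} give
\[\sigma(k(t))\le\GB_\ell(K(t))\le\ell^2\,\sigma(k(t))\,\sigma(k).\]
In particular, \eqref{gos} would imply $\sigma(k(t))\le c_\ell\GB_\ell(k(t))\GB_\ell(k)$. This is a statement about $k$ alone, and we know no proof of it for a general field.

\end{document}
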